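\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ptl}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Bounded weight modules of vector fields]{A short proof of the classification of simple bounded weight modules over polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xue and L\"u proved that a simple bounded weight module over the Lie algebra $W_n^+$ of polynomial vector fields on $\C^n$ is trivial, a tensor module, or a module of exact forms. We give a short proof that relies only on textbook results. The quadratic relations on which the classification depends are derived from the Jacobi identity and the Casimir element of $\fsl_2$, for all $n$ at once. In particular, neither Mathieu's classification for $n=1$ nor the quartic identity of Billig and Futorny is needed.
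\end{abstract}

\maketitle

\noindent{\em Keywords:} Witt algebra, bounded weight module, tensor module, Casimir element, $A$-cover

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B65, 17B66

\section{Introduction}

Throughout, the ground field is $\C$, and we put $\Z_+=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$. Fix $n\in\N$ and write $\ptl_i=\ptl/\ptl t_i$. Consider the polynomial algebra, its Lie algebra of derivations, and the Weyl algebra:
\[
A_n^+=\C[t_1,\dots,t_n],\qquad W_n^+=\bigoplus_{i=1}^nA_n^+\ptl_i,\qquad K_n^+=A_n^+[\ptl_1,\dots,\ptl_n].
\]
A module over $W_n^+$ or $K_n^+$ is a \emph{weight module} if $t_1\ptl_1,\dots,t_n\ptl_n$ are simultaneously diagonalizable on it. It is \emph{bounded} if the dimensions of their common eigenspaces have a finite upper bound.

The study of simple $W_n^+$ modules goes back to Rudakov \cite{R}, and the possible supports of simple weight modules were found by Penkov and Serganova \cite{PS}. The simple bounded weight modules were determined by Mathieu \cite{M1} for $n=1$, by Cavaness and Grantcharov \cite{CG} for $n=2$, and by Xue and L\"u \cite{XL} for all $n$. Grantcharov and Serganova \cite{GS} built on the last result to classify all simple weight modules with finite multiplicities.

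The answer is given in terms of the tensor modules of Shen and Larsson \cite{Sh,La}, in the generality of \cite{LLZ}. For a $\gl_n$ module $M$, the Lie derivative formula
\begin{equation}\label{pi}
\pi(f\ptl_i)=f\ptl_i\otimes1+\sum_{j=1}^n\ptl_j(f)\otimes E_{ji},\qquad f\in A_n^+,
\end{equation}
where the $E_{ji}$ are the matrix units, defines an algebra homomorphism $\pi:U(W_n^+)\to K_n^+\otimes\End M$. Each $K_n^+$ module $P$ therefore gives a $W_n^+$ module $F(P,M)=P\otimes M$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and let $\Lambda^l$ be the $\gl_n$ module $\bigwedge^l\C^n$, which is called $V(\delta_l,l)$ in \cite{XL}. For $1\le l\le n$ put
\[
L_n(P,l)=\spn\Big\{\sum_{i=1}^n\ptl_iu\otimes(e_i\wedge w)\ \Big|\ u\in P,\ w\in\Lambda^{l-1}\Big\}\subset F(P,\Lambda^l).
\]
The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Xue--L\"u]\label{main}
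The following are simple bounded weight $W_n^+$ modules, and up to isomorphism there are no others:
\begin{itemize}
\item[(a)] the trivial module $\C$;
\item[(b)] $F(P,M)$, for a simple weight $K_n^+$ module $P$ and a finite dimensional simple $\gl_n$ module $M$ isomorphic to none of $\Lambda^0,\dots,\Lambda^n$;
\item[(c)] $L_n(P,l)$, for a simple weight $K_n^+$ module $P$ and $1\le l\le n$.
\end{itemize}
\end{theorem}

The only earlier proof for general $n$ that we know of is that of \cite{XL}. It uses the $A$-cover method of Billig and Futorny \cite{BF}, and so do we. The difficulty in this method is to show that certain quadratic elements of $U(W_n^+)$, the \emph{differentiators}, annihilate a bounded module. In \cite{XL} this takes three steps. Mathieu's classification, which contains the case $n=1$ of the theorem, handles simple $W_1^+$ modules. A quartic identity from \cite{BF} and an induction on length then handle all bounded $W_1^+$ modules. Finally, a long sequence of commutator computations passes from one variable to $n$.

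We replace all three steps by one argument, Lemmas \ref{casimir} and \ref{diff}. Let $V$ be a simple bounded weight module, and let $c$ be the Casimir element of one of the coordinate subalgebras $\fsl_2\subset W_n^+$. Counting weights shows that $c$ satisfies a polynomial equation on $V$ and on $W_n^+$. Each term of the Jacobi identity
\[
X(Yv)=Y(Xv)+[X,Y]v
\]
then inherits a polynomial equation, for the action of $c$ on the two arguments that are combined first. These three equations together force $X(Yv)$ to satisfy a polynomial equation for the action of $c$ on $X\otimes Y$. But the eigenvalues of $c$ on differentiators of order $m$ tend to infinity with $m$, so differentiators of high order act as zero.

The rest of the proof is a shortened version of known arguments. The operators $X_{\alpha,i}$ of Section 3 are those of \cite{XL}; see also \cite{BIN}. We need neither their Lie brackets in general, nor the tensor product decomposition of \cite[Lemma 3.2]{XL}, nor the list of simple weight $K_n^+$ modules. We also include a proof of the simplicity results of Liu, L\"u and Zhao \cite{LLZ}, which \cite{XL} quotes. Thus, beyond the PBW theorem and basic finite dimensional representation theory, the only result we assume is the classical description of the rotation invariants of three vectors.

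Section 2 contains a finiteness lemma and the facts about tensor modules. In Section 3 we find a tensor module inside a bounded module that has a compatible action of $A_n^+$. Section 4 contains the Casimir argument and the proof of Theorem \ref{main}.

\section{Notation and preliminaries}

From now on we abbreviate $A_n^+$, $W_n^+$, $K_n^+$ to $A$, $W$, $K$, and we use multi-index notation. For a weight module $N$ and $\mu\in\C^n$, let $N_\mu$ be the subspace on which each $t_i\ptl_i$ acts as $\mu_i$, and let $\supp N=\{\mu\mid N_\mu\ne0\}$. The support of a simple weight module lies in one coset of $\Z^n$. The adjoint module $W$ is bounded, with support in $\Z^n$.

An \emph{$AW$ module} is a representation $\rho:W\to\End N$ together with a unital $A$ module structure on $N$ such that $[\rho(X),f]=X(f)$ for $X\in W$ and $f\in A$. An example is $F(P,M)$, with $A$ acting on $P$. The operators $t_i$ and $\rho(\ptl_i)$ make every $AW$ module into a $K$ module. On such a module, $f\ptl_i$ will denote the action of an element of $K$, and $\rho(f\ptl_i)$ the action of a vector field. Weights of an $AW$ module always refer to the $\rho(t_i\ptl_i)$.

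We record two elementary facts. First, for $\gamma\in\Z^n$ put $u_\gamma=\prod_{\gamma_i>0}t_i^{\gamma_i}\prod_{\gamma_i<0}\ptl_i^{-\gamma_i}$. Then $K=\bigoplus_\gamma u_\gamma\C[t_1\ptl_1,\dots,t_n\ptl_n]$. So if $v$ is a common eigenvector of the $t_i\ptl_i$ in a $K$ module, with eigenvalues $\nu_i$, then
\begin{equation}\label{cyclic}
Kv=\bigoplus_{\gamma\in\Z^n}\C u_\gamma v,\qquad t_i\ptl_i\,u_\gamma v=(\nu_i+\gamma_i)u_\gamma v.
\end{equation}
In particular, the weight spaces of a simple weight $K$ module $P$ have dimension at most one, and $\End_KP=\C$. Second, a finite dimensional simple $\gl_n$ module $M$ is a sum of common eigenspaces of the $E_{ii}$, and the $E_{ij}$ generate the unital algebra $\End M$ by Burnside's theorem. For such $P$ and $M$, the space $P\otimes M$ is a simple $K\otimes\End M$ module, and $F(P,M)$ is a weight module with multiplicities at most $\dim M$.

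For $1\le j\le n$ let
\[
\s_j=\spn\{\ptl_j,\ t_j\ptl_j,\ t_j^2\ptl_j\},\qquad
c_j=(t_j\ptl_j)^2-t_j\ptl_j-(t_j^2\ptl_j)\cdot\ptl_j\in U(\s_j).
\]
The $\s_j$ are pairwise commuting copies of $\fsl_2$ in $W$, with coroots $2t_j\ptl_j$, and $c_j$ is a Casimir element of $\s_j$. We call an operator \emph{algebraic} if it is annihilated by a nonzero polynomial.

The first lemma is an elementary variant of Mathieu's finite length lemma for bounded modules \cite[Lemma 3.3]{M2}, which is applied to $W$ in \cite{GS}.

\begin{lemma}\label{length}
Let $N$ be a bounded weight $W$ module with $\supp N\subset\lambda+\Z^n$.
\begin{enumerate}
\item Each $c_j$ is algebraic on $N$.
\item If $N$ is an $AW$ module, then as a $K$ module it has a finite composition series whose factors are simple weight $K$ modules.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_j=U(\s_j)$ in case (1) and $B_j=\C[t_j,\ptl_j]\subset K$ in case (2). Then $N=\bigoplus N_\mu$ is a graded module over $B=B_1\otimes\dots\otimes B_n$. In $B_j$, the element $\ptl_j$ lowers weights by $e_j$, and $t_j^2\ptl_j$, respectively $t_j$, raises them by $e_j$.

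Let $N'$ be a graded subquotient of $N$, let $0\ne v\in N'_\mu$, and let $k\ge\max_j|\mu_j-\lambda_j|$ be an integer. We claim that $B_jv$ has a weight whose $j$-th coordinate lies in
\[
\Sigma_j=\{\lambda_j-k,\ \lambda_j+k,\ 0,\ \tfrac12\}.
\]
If the raising or the lowering element is not nilpotent on $v$, we apply a suitable power of it. If both are nilpotent on $v$, then the PBW theorem, used in both orders, shows that $B_jv$ has finitely many weights, so it is finite dimensional. This is impossible for the Weyl algebra. For $\fsl_2$ it implies that $t_j\ptl_j$ has the eigenvalue $0$ or $\frac12$. The claim follows.

Since $B_j$ does not change the other coordinates of a weight, we may apply the claim for $j=1,\dots,n$ in turn. Hence $N'$ has a weight in $\Sigma_1\times\dots\times\Sigma_n$. In a finite strictly increasing chain of graded submodules, one value of $k$ serves for all the factors, so there are at most $4^n\max_\mu\dim N_\mu$ factors. Thus $N$ has a finite composition series as a graded $B$ module.

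In case (1), $c_j$ commutes with $B$ and preserves the finite dimensional weight spaces. It is therefore a scalar on each factor, and so it is algebraic on $N$. In case (2), the commuting elements $t_i\ptl_i\in K$ have a homogeneous common eigenvector $v$ in each factor, and that factor equals $Kv$. By \eqref{cyclic}, it is a weight $K$ module whose weight spaces are its homogeneous components. So all its $K$ submodules are graded, and it is simple.
\end{proof}

The next lemma is due to Liu, L\"u and Zhao \cite{LLZ}, as is the use of a second difference in its proof. See \cite[Section 3]{LZZ} for a recent version of their argument.

\begin{lemma}\label{tensor}
Let $P$ be a simple weight $K$ module and $M$ a finite dimensional simple $\gl_n$ module.
\begin{enumerate}
\item If $M$ is isomorphic to none of $\Lambda^0,\dots,\Lambda^n$, then $F(P,M)$ is a simple $W$ module.
\item The spaces $L_n(P,1),\dots,L_n(P,n)$ are simple $W$ modules. For $0\le l\le n$, every nontrivial simple quotient of $F(P,\Lambda^l)$ is isomorphic to one of them.
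\end{enumerate}
\end{lemma}

\begin{proof}
We regard $K$ and $\End M$ as commuting subalgebras of $K\otimes\End M$ and omit the tensor sign.

(1) Let $J=\{Q\in\End M\mid KQ\subset\pi(U(W))\}$. Multiplying on either side by $\pi(t_j\ptl_k)=t_j\ptl_k+E_{jk}$ shows that $J$ is a two-sided ideal of $\End M$. For $f\in A$ and $Y=\pi(f\ptl_i)$ we have $\pi(t_if\ptl_i)=t_iY+fE_{ii}$ and $\pi(t_i^2f\ptl_i)=t_i^2Y+2t_ifE_{ii}$. Hence
\[
\pi(\ptl_i)\pi(t_i^2f\ptl_i)-2\pi(t_i\ptl_i)\pi(t_if\ptl_i)+\pi(t_i^2\ptl_i)\pi(f\ptl_i)=2f(E_{ii}-E_{ii}^2),
\]
the terms containing $Y$ having cancelled. Since $\pi(\ptl_k)=\ptl_k$ and $K=\C[\ptl_1,\dots,\ptl_n]A$, we get $E_{ii}-E_{ii}^2\in J$.

If $J=\End M$, then $\pi$ is onto and $F(P,M)$ is simple. Otherwise $J=0$, so every coordinate of every weight of $M$ is $0$ or $1$. The highest weight is then $e_1+\dots+e_l$ for some $0\le l\le n$, and $M\cong\Lambda^l$.

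(2) On $\bigwedge\C^n$, let $\varepsilon_i$ be exterior multiplication by $e_i$ and let $\iota_i$ be the dual contraction. Thus $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$ and $E_{ji}=\varepsilon_j\iota_i$. Put $\Omega^l=F(P,\Lambda^l)$, with $\Omega^{-1}=0$, and $d=\sum_j\ptl_j\varepsilon_j$. Then $d^2=0$ and $L_n(P,l)=d\Omega^{l-1}$, and \eqref{pi} becomes Cartan's formula
\[
\pi(f\ptl_i)=d\circ f\iota_i+f\iota_i\circ d.
\]
So $d$ commutes with $W$, and $W$ maps $\ker d$ into the image of $d$. The filtration $0\subset d\Omega^{l-1}\subset\Omega^l\cap\ker d\subset\Omega^l$ therefore has as its factors $d\Omega^{l-1}$, a module with zero action, and $d\Omega^l$. It remains to show that $d\Omega^{l-1}$ is simple for $1\le l\le n$.

As $[\ptl_1,t_1]=1$, there is $u\in P$ with $\ptl_1u\ne0$. Then $d(u\otimes e_2\wedge\dots\wedge e_l)\ne0$, so $d\Omega^{l-1}\ne0$. Let $N$ be a nonzero submodule of $d\Omega^{l-1}$, and put
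\[
N'=\{\eta\in\Omega^{l-1}\mid d(K\eta)\subset N\}.
\]
This space is stable under $K$. It is also stable under the $E_{jk}$, because for $a\in K$
\[
d(aE_{jk}\eta)=\pi(t_j\ptl_k)\,d(a\eta)-d(t_j\ptl_k\,a\eta).
\]
Take $0\ne\omega\in N$. Since $l\ge1$, there is an $i$ with $\iota_i\omega\ne0$. Since $d\omega=0$, we have $d(\ptl^\alpha f\iota_i\omega)=\ptl^\alpha\pi(f\ptl_i)\omega\in N$ for all $\alpha$ and $f$, so $\iota_i\omega\in N'$. Thus $N'$ is a nonzero $K\otimes\End\Lambda^{l-1}$ submodule of $\Omega^{l-1}$. Hence $N'=\Omega^{l-1}$ and $N=d\Omega^{l-1}$.
\end{proof}

Finally, we quote a case of the first fundamental theorem of invariant theory.

\begin{lemma}[{\cite[Theorem 2.9.A]{We}}]\label{weyl}
The algebra of $SO_3(\C)$-invariant polynomial functions of three vectors $\xi_1,\xi_2,\xi_3\in\C^3$ is generated by the six scalar products $(\xi_a,\xi_b)$ and by $\det(\xi_1,\xi_2,\xi_3)$. The square of the last generator is the Gram determinant $\det\big((\xi_a,\xi_b)\big)$.
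\end{lemma}

\section{$AW_n^+$ modules}

The following statement is all that we need to know about $AW$ modules.

\begin{theorem}\label{AW}
Let $N\ne0$ be a bounded weight $AW$ module whose support lies in one coset of $\Z^n$. Then there is a nonzero homomorphism of $AW$ modules $F(P,M)\to N$, for some simple weight $K$ module $P$ and some finite dimensional simple $\gl_n$ module $M$.
\end{theorem}

\begin{proof}
Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$, and define linear maps $\tau_i:\C[x,y]\to\End N$ by $\tau_i(f(x)g(y))=f\rho(g\ptl_i)$. Checking on monomials, we find for homogeneous $h\in\C[x,y]$ that
\begin{gather*}
[\tau_i(h),t_j]=\delta_{ij}h(t,t),\qquad
[\ptl_j,\tau_i(h)]=\tau_i\big((\ptl_{x_j}+\ptl_{y_j})h\big),\\
\Big[\sum_j\rho(t_j\ptl_j),\tau_i(h)\Big]=(\deg h-1)\,\tau_i(h).
\end{gather*}
By the first two formulas, the operators $X_{\alpha,i}=\tau_i((y-x)^\alpha)$, $0\ne\alpha\in\Z_+^n$, commute with $K$. Applying $\tau_i$ to the Taylor expansion of $f(y)$ at $x$ gives
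\begin{equation}\label{taylor}
\rho(f\ptl_i)=f\ptl_i+\sum_{\alpha\ne0}\frac{\ptl^\alpha(f)}{\alpha!}\,X_{\alpha,i}.
\end{equation}
In particular $X_{e_j,i}=\rho(t_j\ptl_i)-t_j\ptl_i$. Both $E_{ji}\mapsto\rho(t_j\ptl_i)$ and $E_{ji}\mapsto t_j\ptl_i$ are representations of $\gl_n$, and their difference commutes with the second one. Hence $E_{ji}\mapsto X_{e_j,i}$ is also a representation. By the third formula above, the identity matrix $I$ satisfies
\begin{equation}\label{degree}
[I,X_{\alpha,i}]=(|\alpha|-1)X_{\alpha,i}
\end{equation}
in this representation.

By Lemma \ref{length}(2), $N$ contains a simple weight $K$ module $P$, and $H=\Hom_K(P,N)$ is nonzero and finite dimensional. The $X_{\alpha,i}$ act on $H$ by composition. Choose an eigenvalue of $I$ on $H$ with maximal real part, and let $M$ be a simple $\gl_n$ submodule of its eigenspace. By \eqref{degree}, $X_{\alpha,i}M=0$ for $|\alpha|\ge2$. So for $u\in P$ and $\phi\in M$, formula \eqref{taylor} reads
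\[
\rho(f\ptl_i)\phi(u)=\phi(f\ptl_iu)+\sum_j(E_{ji}\phi)\big(\ptl_j(f)u\big).
\]
Comparison with \eqref{pi} shows that $u\otimes\phi\mapsto\phi(u)$ is the required map.
\end{proof}

\section{Simple bounded weight $W_n^+$ modules}

In this section $V$ is a nontrivial simple bounded weight $W$ module. Put $T=W\otimes W$, with the diagonal adjoint action, and define
\[
\kappa:T\to\End V,\qquad\kappa(X\otimes Y)v=X(Yv).
\]
The next two lemmas use nothing about $V$ except that the $c_j$ are algebraic on it.

The algebra $R$ in the following proof is the centralizer that realizes the Racah algebra of $6j$-symbols; see \cite{CGPV} for its description by invariant theory. Quotients of the Racah algebra by polynomials in the intermediate Casimir elements were studied in \cite{CPV}, in connection with finite dimensional representations of $\fsl_2$.

\begin{lemma}\label{casimir}
For each $j$ there is a nonzero polynomial $p$ such that $\kappa(p(c_j)T)=0$.
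\end{lemma}

\begin{proof}
Write $\s=\s_j$ and $c=c_j$. By Lemma \ref{length}(1) there is a monic polynomial $q$, of degree $\ell$ say, such that $q(c)$ annihilates both $V$ and $W$.

Let $R$ be the centralizer of the diagonal copy of $\s$ in $U(\s)^{\otimes3}$, with the filtration $\C=R_0\subset R_1\subset\cdots$ induced by the PBW filtration. For a nonempty set $S\subset\{1,2,3\}$, let $c_S\in R_2$ be the image of $c$ under the diagonal embedding of $\s$ in the factors indexed by $S$. The symbol of $c$ is a nondegenerate invariant quadratic form $(\xi,\xi)$ on $\s^*\cong\C^3$, so $\s$ acts on $\s^*$ as $\mathfrak{so}_3$. By complete reducibility, $\gr R$ is the algebra of all invariant polynomial functions of $\xi_1,\xi_2,\xi_3\in\s^*$, which is the commutative algebra of Lemma \ref{weyl}. The symbol of $c_S$ is $\sigma_S=\big(\sum_{a\in S}\xi_a,\sum_{a\in S}\xi_a\big)$. The $\sigma_S$ span the same space as the scalar products $(\xi_a,\xi_b)$, and
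\begin{equation}\label{sum}
\sigma_{12}+\sigma_{13}+\sigma_{23}=\sigma_1+\sigma_2+\sigma_3+\sigma_{123}.
\end{equation}

The algebra $R$ acts on $W\otimes W\otimes V$, and hence acts on $\Hom(W\otimes W\otimes V,V)$ from the right. Define three elements of the latter space by their values on $X\otimes Y\otimes v$:
\[
\phi_{12}=[X,Y]v,\qquad\phi_{13}=Y(Xv),\qquad\phi_{23}=X(Yv).
\]
Let $\Phi$ be their span. Since $\phi_{23}=\phi_{12}+\phi_{13}$, \emph{any two of them span $\Phi$}. We have
\begin{equation}\label{relations}
\begin{aligned}
\Phi\,q(c_S)&=0&&\text{if $|S|=1$ or $|S|=3$},\\
\phi_S\,q(c_S)&=0&&\text{if $|S|=2$}.
\end{aligned}
\end{equation}
Indeed, for $|S|=1$ the operator $q(c_S)$ is zero. For $|S|=3$, each element of $\Phi$ is an $\s$ homomorphism into $V$. For $|S|=2$, the map $\phi_S$ begins by applying, to the two factors indexed by $S$, an $\s$ homomorphism into $W$ or $V$.

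We show that $G=\Phi R$ is finite dimensional. Filter it by $G_k=\Phi R_k$. Then $\gr G$ is a $\gr R$ module generated by $G_0=\Phi$. Let $\mathfrak a\subset\gr R$ be the radical of its annihilator. If $\phi\in\Phi$ and $\phi\,q(c_S)=0$, then $\phi\,c_S^\ell\in G_{2\ell-1}$, so $\phi\,\sigma_S^\ell=0$ in $\gr G$. Hence the first line of \eqref{relations} gives $\sigma_1,\sigma_2,\sigma_3,\sigma_{123}\in\mathfrak a$, and by \eqref{sum},
\[
\sigma_{12}+\sigma_{13}+\sigma_{23}\in\mathfrak a.
\]
By the second line, $(\sigma_{12}\sigma_{13})^\ell$ kills both $\phi_{12}$ and $\phi_{13}$, so it kills $\Phi$. The other two pairs are treated in the same way, and we get
\[
\sigma_{12}\sigma_{13},\quad\sigma_{12}\sigma_{23},\quad\sigma_{13}\sigma_{23}\in\mathfrak a.
\]
Multiplying the sum above by each of its terms, we see that $\sigma_{12}^2,\sigma_{13}^2,\sigma_{23}^2\in\mathfrak a$. As $\mathfrak a$ is radical, it contains every $\sigma_S$, hence all scalar products, and hence also the determinant. By Lemma \ref{weyl}, $\gr R$ is thus generated by finitely many commuting elements that act nilpotently on $\gr G$. So $\gr G$, and with it $G$, is finite dimensional.

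The elements $\phi_{23}\,c_{12}^k\in G$, $k\in\Z_+$, are therefore linearly dependent. That is, $\phi_{23}\,p(c_{12})=0$ for some $p\ne0$, which is the assertion.
\end{proof}

Writing $f\ptl_a\otimes g\ptl_b$ as $f(x)g(y)\,\ptl_a\otimes\ptl_b$, we regard $T$ as a free $\C[x,y]$ module with basis $\{\ptl_a\otimes\ptl_b\}$. The differentiators of \cite{BF,XL} are the images in $U(W)$ of the elements $(x_j-y_j)^mx^\alpha y^\beta\,\ptl_a\otimes\ptl_b$.

\begin{lemma}\label{diff}
There is an $m\in\N$ such that $\kappa\big((x_j-y_j)^mT\big)=0$ for all $j$.
\end{lemma}

\begin{proof}
It suffices to treat one $j$. Put $T^k=(x_j-y_j)^kT$. An element $g(t_j)\ptl_j\in\s_j$ acts on the summand $\C[x,y]\,\ptl_a\otimes\ptl_b$ of $T$ by the operator
\[
g(x_j)\ptl_{x_j}+g(y_j)\ptl_{y_j}-\delta_{aj}g'(x_j)-\delta_{bj}g'(y_j).
\]
The quotient $(g(x_j)-g(y_j))/(x_j-y_j)$ is a polynomial, equal to $g'(s)$ at $x_j=y_j=s$. Hence $T^k$ is stable under $\s_j$. Moreover, if we identify the $(a,b)$ summand of $T^k/T^{k+1}$ with a polynomial ring by $(x_j-y_j)^kh\mapsto h|_{x_j=y_j=s}$, then $g(t_j)\ptl_j$ acts on it as
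\[
g(s)\ptl_s+\beta g'(s),\qquad\text{where }\beta=k-\delta_{aj}-\delta_{bj}.
\]
So $c_j$ acts on this summand as the scalar
\[
(s\ptl_s+\beta)^2-(s\ptl_s+\beta)-(s^2\ptl_s+2\beta s)\ptl_s=\beta^2-\beta.
\]

Take $p$ from Lemma \ref{casimir}, and choose $m$ so that $p(\beta^2-\beta)\ne0$ for all integers $\beta\ge m-2$. Then $p(c_j)$ is injective on $T^k/T^{k+1}$ for every $k\ge m$. Since $\bigcap_kT^k=0$, it is injective on $T^m$. The total degree in $x,y$ splits $T^m$ into finite dimensional subspaces stable under $c_j$, so $p(c_j)$ is also surjective on $T^m$. Thus $T^m=p(c_j)T^m\subset\ker\kappa$.
\end{proof}

We now recall the $A$-cover of \cite{BF}. The tensor product $W\otimes V$ is a weight $AW$ module, with $A$ acting on the first factor. The map $\theta:W\otimes V\to V$, $X\otimes v\mapsto Xv$, is a $W$ homomorphism, and it is onto because $V$ is simple and nontrivial. The $A$ submodule
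\[
Z=\{u\in W\otimes V\mid\theta(Au)=0\}
\]
is stable under $W$, since $\theta(f\rho(X)u)=X\theta(fu)-\theta(X(f)u)$. Hence $\hat V=(W\otimes V)/Z$ is a nonzero weight $AW$ module with support in one coset of $\Z^n$, and $\theta$ induces a $W$ homomorphism $\hat\theta:\hat V\to V$. By construction,
\begin{equation}\label{kernel}
\ker\hat\theta\ \text{ contains no nonzero $A$ submodule of $\hat V$.}
\end{equation}
The following deduction from Lemma \ref{diff} is that of \cite{BF,XL}.

\begin{lemma}\label{cover}
The module $\hat V$ is bounded.
\end{lemma}

\begin{proof}
Define $\psi:T\otimes V\to\hat V$ by $\psi(X\otimes Y\otimes v)=X\otimes Yv+Z$. This map is onto because $WV=V$. Let $T'=\sum_j(x_j-y_j)^mT$, with $m$ as in Lemma \ref{diff}. For $w\in T'$, $v\in V$ and $f\in A$ we have
\[
\hat\theta\big(f\psi(w\otimes v)\big)=\kappa\big(f(x)w\big)v=0.
\]
So $\psi(T'\otimes V)=0$ by \eqref{kernel}.

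Let $W_{<m}$ be the span of the $nm^n$ elements $t^\alpha\ptl_i$ with $\alpha_1,\dots,\alpha_n<m$. Since $(x_j-y_j)^m$ is monic in $x_j$, division with remainder gives $T=W_{<m}\otimes W+T'$. Hence $\hat V$ is the image of $W_{<m}\otimes V$, and its weight spaces have dimension at most $nm^n\max_\mu\dim V_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed modules are bounded weight modules by the remarks following \eqref{cyclic}, and those in (b) and (c) are simple by Lemma \ref{tensor}.

Conversely, let $V$ be a nontrivial simple bounded weight module. By Lemma \ref{cover} and Theorem \ref{AW}, there is a nonzero $AW$ homomorphism $F(P,M)\to\hat V$, with $P$ a simple weight $K$ module and $M$ a finite dimensional simple $\gl_n$ module. Its composition with $\hat\theta$ is nonzero by \eqref{kernel}. So $V$ is a simple quotient of $F(P,M)$, and by Lemma \ref{tensor} it is of type (b) or (c).
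\end{proof}

\end{document}
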